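# Strict double categories are the univalent double Segal spaces with sets of squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moser embedded the homotopy theory of weakly horizontally invariant double categories into that of double $(\infty,1)$-categories. We determine the essential image and upgrade her nerve to a Quillen equivalence. This follows from a stronger theorem about all double categories: an explicit symmetric nerve is a Quillen equivalence from Campbell's gregarious model structure to univalent double Segal spaces with sets of squares. We obtain a Segal space model for every cofibrantly generated model structure on double categories with the canonical trivial fibrations. The main tool is a completion theorem for arbitrary double Segal spaces.

## 1. Introduction

### 1.1. Known results

A double functor is a *canonical trivial fibration* if it is surjective on objects, full on horizontal and on vertical morphisms, and fully faithful on squares. Let $\mathbf P=\mathrm{sSet}^{\Delta^{op}\times\Delta^{op}}$ carry the injective (equivalently, Reedy) model structure.

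**(K1)** Moser, Sarazola and Verdugo [MSV1] construct a model structure $\mathrm{DblCat}_{\rm whi}$ with the canonical trivial fibrations. Its fibrant objects are the *weakly horizontally invariant* double categories. These are the ones in which any vertical morphism $v$ from $b$ to $b'$ and any horizontal equivalences $a\to b$, $a'\to b'$ form three sides of a weakly horizontally invertible square.

Let $\mathrm{DblCat}^h_\infty$ be the localization of $\mathbf P$ for horizontally complete double Segal spaces. Moser [Mos, Theorem A] constructs a right Quillen, homotopically fully faithful nerve
$$\mathbb N\colon \mathrm{DblCat}_{\rm whi}\to \mathrm{DblCat}^h_\infty .$$
The nerve $\mathbb N\mathbb A$ is fibrant exactly when $\mathbb A$ is weakly horizontally invariant.

**(K2)** Campbell's *gregarious* model structure $\mathrm{DblCat}_{\rm greg}$ [Cam1, MSV2] has the canonical trivial fibrations, and all of its objects are fibrant. It is cofibrantly generated, and the generating trivial cofibrations have cofibrant domains. Every cofibrantly generated model structure with the canonical trivial fibrations is a left Bousfield localization of it at a set of maps [MSV2, Theorem A].

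To my knowledge, (K1) is the strongest known comparison of strict double categories with double $(\infty,1)$-categories. It does not identify the image of the nerve, and it treats only one proper localization of the homotopy theory in (K2). We remove both limitations. For bicategories, the analogous image problem was solved by Campbell [Cam2].

### 1.2. Definitions

Let $\mathcal P$ be the $\infty$-category of bisimplicial spaces, which is presented by $\mathbf P$. In $X_{m,k}$ the index $m$ is horizontal and $k$ is vertical. We call $X_{\bullet,k}$ a *row* and $X_{m,\bullet}$ a *column*.

A *double Segal space* is an object of $\mathcal P$ whose rows and columns are Segal spaces. It is *horizontally complete* if its rows are complete. Using the ordinary double nerve, we identify $\mathrm{DblCat}$ with the full subcategory of levelwise discrete double Segal spaces.

We say that $Z$ *inverts* a map $f$ if $\mathrm{Map}(f,Z)$ is an equivalence. A map of spaces is *surjective* if it is surjective on $\pi_0$.

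For a double Segal space $X$ and objects $a,b\in X_{0,0}$, we use the following notation.

* $\partial X=X_{1,0}^2\times_{X_{0,0}^4}X_{0,1}^2$ is the space of boundaries of squares.
* $X^h(a,b)$ is the fibre of $X_{1,\bullet}\to X_{0,\bullet}^2$ over $(a,b)$. It is the Segal space of horizontal morphisms $a\to b$ and globular squares.
* $X^v(a,b)$ is the fibre of $X_{\bullet,1}\to X_{\bullet,0}^2$ over $(a,b)$.

Let $E$ be the double category with two objects, exactly one horizontal and one vertical morphism for each ordered pair of objects, and exactly one square in each boundary.

**Definition.** A double Segal space $X$

* *has sets of squares* if the fibres of $X_{1,1}\to\partial X$ are discrete;
* is *locally complete* if all $X^h(a,b)$ and $X^v(a,b)$ are complete;
* is *univalent* if it is locally complete and inverts $E\to *$.

Let $\mathcal D\subset\mathcal P$ be the full subcategory of univalent double Segal spaces with sets of squares.

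Each of these conditions says that $X$ inverts certain explicit maps (§2.2). Hence there is a left Bousfield localization $\mathbf P_{\mathcal D}$ of $\mathbf P$ presenting $\mathcal D$.

**Definition.** A map $X\to Y$ of double Segal spaces is a *cover* if:

* **(C0)** $X_{0,0}\to Y_{0,0}$ is surjective;
* **(C1)** $X_{1,0}\to Y_{1,0}\times_{Y_{0,0}^2}X_{0,0}^2$ and $X_{0,1}\to Y_{0,1}\times_{Y_{0,0}^2}X_{0,0}^2$ are surjective;
* **(C2)** $X_{1,1}\to Y_{1,1}\times_{\partial Y}\partial X$ is an equivalence.

Covers are stable under composition and base change. The covers between strict double categories are exactly the canonical trivial fibrations.

### 1.3. New results

**Theorem A (the image of Moser's nerve).** *A horizontally complete double Segal space $X$ is levelwise equivalent to $\mathbb N\mathbb A$ for some weakly horizontally invariant $\mathbb A$ if and only if*

1. *$X$ has sets of squares, and*
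2. *every $X^h(a,b)$ is complete.*

*Moreover, $\mathbb N$ is a right Quillen equivalence from $\mathrm{DblCat}_{\rm whi}$ to the left Bousfield localization of $\mathrm{DblCat}^h_\infty$ at the two maps $\sigma,\tau^h$ of §2.2. Neither condition can be dropped.*

**Theorem B (all double categories).** *There is an explicit nerve $\mathbb N^g\colon\mathrm{DblCat}\to\mathbf P$, commuting with transposition, with the following properties.*

1. *It is a right Quillen equivalence $\mathrm{DblCat}_{\rm greg}\to\mathbf P_{\mathcal D}$. In particular $\mathbb N^g\mathbb A$ is fibrant for every $\mathbb A$, and the $\infty$-category underlying $\mathrm{DblCat}_{\rm greg}$ is $\mathcal D$.*
2. *The gregarious model structure is right-induced from $\mathbf P_{\mathcal D}$ along $\mathbb N^g$.*
3. *Every cofibrantly generated model structure on $\mathrm{DblCat}$ with the canonical trivial fibrations is Quillen equivalent, via $\mathbb N^g$, to a left Bousfield localization of $\mathbf P_{\mathcal D}$.*
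4. *$\mathbb N^g\mathbb A$ is horizontally complete if and only if $\mathbb A$ is weakly horizontally invariant. For such $\mathbb A$ there is a natural equivalence $\mathbb N^g\mathbb A\simeq\mathbb N\mathbb A$ in $\mathcal P$.*

Both theorems rest on the next one, which has no truncation hypothesis.

**Theorem C (completion).** *A double Segal space is univalent if and only if it inverts all covers. Every double Segal space $X$ admits a cover $X\to LX$ with $LX$ univalent. Hence $L$ is left adjoint to the inclusion of the univalent objects, and it exhibits them as the localization of double Segal spaces at the covers.*

**Sources of ideas.** Local completeness appears in Ruit [Rui]. A type-theoretic analogue of our univalence condition is the gregarious univalence of [RWAN]. Lemma 4.2 adapts Rezk's completion [Rez, §14]. Strictifying by means of free categories of paths is a classical device; compare [FS] for algebraic weak double categories. From [Mos] we use only the definition of $\mathbb N$ and the fact that it is right Quillen.

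## 2. Preliminaries

We work in $\infty$-categories unless a model structure is mentioned. Simplicial and bisimplicial sets are regarded as levelwise discrete. We write $\Delta^{m,k}=\Delta^m\boxtimes\Delta^k$ for the representables. They are strict double categories.

### 2.1. Codiscrete objects and restriction

For a space $U$, put
$$c(U)_k=U^{k+1},\qquad c_2(U)_{m,k}=U^{(m+1)(k+1)}.$$
These functors are right adjoint to taking the space of objects. Put $J[n]=c(\{0,\dots,n\})$, $E[n]=c_2(\{0,\dots,n\})$ and $J=J[1]$. Note that $E=E[1]$.

A map $C\to D$ of simplicial spaces is *fully faithful* if $C\to D\times_{c(D_0)}c(C_0)$ is an equivalence. For Segal spaces it suffices to check this in degree $1$. Fully faithful maps in $\mathcal P$ are defined in the same way, using $c_2$.

Fully faithful maps are stable under composition, base change and limits. We also use two cancellation rules:

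* If $g$ and $gf$ are fully faithful, then so is $f$.
* If $f$ and $gf$ are fully faithful and $f$ is surjective on objects, then $g$ is fully faithful.

The first is pullback pasting, and it holds equally for condition (C2). The second holds because equivalences of spaces are detected after base change along a surjection.

The functors taking row $0$ and column $0$ have right adjoints
$$(R^hH)_{m,k}=H_m^{k+1},\qquad (R^vV)_{m,k}=V_k^{m+1}.$$
If $H$ and $V$ are Segal spaces with the same space of objects $O$, then
$$\Gamma(H,V)=R^hH\times_{c_2(O)}R^vV$$
is a double Segal space, since all three terms are. Its row $0$ is $H$, its column $0$ is $V$, and $\Gamma(H,V)_{1,1}=H_1^2\times_{O^4}V_1^2$.

Now let $X$ be a double Segal space, and let $H\to X_{\bullet,0}$ and $V\to X_{0,\bullet}$ be maps that agree on objects. Define
$$X|_{H,V}=X\times_{\Gamma(X_{\bullet,0},X_{0,\bullet})}\Gamma(H,V).$$
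This is a double Segal space with row $0$ equal to $H$ and column $0$ equal to $V$. The projection $X|_{H,V}\to X$ satisfies (C2).

### 2.2. The localizing maps

Let $\sigma$ be the pushout-product of $\partial\Delta^{1,1}\to\Delta^{1,1}$ with $\partial\Delta[2]\to\Delta[2]$, the latter taken in the space direction. Then $X$ inverts $\sigma$ if and only if $F\to F^{S^1}$ is an equivalence for every fibre $F$ of $X_{1,1}\to\partial X$. This says that $X$ has sets of squares.

Let $\Sigma J$ be obtained from $\Delta^1\boxtimes J$ by collapsing each of $\{0\}\boxtimes J$ and $\{1\}\boxtimes J$ to a point. Let $\tau^h\colon\Sigma J\to\Delta^{1,0}$ be the projection, and let $\tau^v$ be its transpose. The fibre of $\mathrm{Map}(\Sigma J,X)\to X_{0,0}^2$ over $(a,b)$ is $\mathrm{Map}(J,X^h(a,b))$. So a double Segal space $X$ inverts $\tau^h$ if and only if all $X^h(a,b)$ are complete.

Thus $\mathcal D$ consists of the objects that invert the spine inclusions in both directions, $\sigma$, $\tau^h$, $\tau^v$ and $E\to *$.

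### 2.3. Cited tools

**(T1)** [Rez, §§6–7, 14] A Segal space is complete if and only if it inverts $J\to *$. The reflection $C\to\widehat C$ of a Segal space into complete Segal spaces is fully faithful and surjective on objects. Complete Segal spaces invert $T\times J[n]\to T$ for every simplicial space $T$.

**(T2)** [JT, Lemma 3.5] Let $\mathcal K$ be a saturated class of monomorphisms of simplicial sets that contains the spine inclusions. Suppose that $u,vu\in\mathcal K$ implies $v\in\mathcal K$ for every monomorphism $v$. Then $\mathcal K$ contains all inner anodyne maps.

**(T3)** [HTT, Theorem 6.1.3.9] In an $\infty$-topos, colimits are stable under base change. Moreover, if $G\to G'$ is a cartesian transformation of diagrams, then each $G_i\to G'_i$ is the base change of $\operatorname{colim}G\to\operatorname{colim}G'$.

**(T4)** [MG] Let $W$ be a subcategory of an $\infty$-category $\mathcal C$ that contains all equivalences. Let $\mathrm{Fun}([n],\mathcal C)^W$ be the subcategory of $\mathrm{Fun}([n],\mathcal C)$ of transformations lying pointwise in $W$. Then $\mathcal C[W^{-1}]$ is, naturally in $(\mathcal C,W)$, the $\infty$-category generated by the simplicial space $[n]\mapsto|\mathrm{Fun}([n],\mathcal C)^W|$. We apply this in a larger universe.

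We also use that a Quillen pair induces an adjunction of underlying $\infty$-categories [Hin]. Part (a) of the next lemma is due to Stevenson [Ste].

**Lemma 2.1.** *Let $u\colon K\to M$ be a monomorphism of simplicial sets.*

*(a) If $u$ is a weak categorical equivalence that is bijective on vertices, and $M$ is a quasi-category, then $u$ is inner anodyne.*

*(b) If $u$ is inner anodyne, then every Segal space inverts $u$.*

*(c) If $u$ is inner anodyne and $W$ is a simplicial space whose Segal maps are monomorphisms, then $\mathrm{Map}(u,W)$ is a monomorphism of spaces.*

*Proof.* (a) Factor $u=pi$ with $i$ inner anodyne and $p$ an inner fibration. Then $p$ is an equivalence of quasi-categories that is bijective on vertices. It induces an isomorphism of homotopy categories, so it is an isofibration, and hence a trivial fibration. Therefore $u$ is a retract of $i$.

(b), (c) Apply (T2) to the class of monomorphisms $u$ for which $\mathrm{Map}(u,W)$ is an equivalence, respectively a monomorphism. These classes are saturated, because equivalences and monomorphisms of spaces are closed under base change, composition, limits and retracts. Cancellation holds because if $u^*$ and $u^*v^*$ are equivalences, respectively monomorphisms, then so is $v^*$. ∎

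## 3. Local completion

Call a map of Segal spaces *fibrewise complete* if its fibres over all objects are complete. Equivalently, it is right orthogonal to $J\to *$.

**Lemma 3.1.** *(a) A fully faithful, fibrewise complete map of Segal spaces is a monomorphism on spaces of objects.*

*(b) Segal spaces carry a factorization system whose left class consists of the fully faithful maps that are surjective on objects, and whose right class consists of the fibrewise complete maps.*

*Proof.* (a) For such a map $C\to D$, orthogonality and then full faithfulness give
$$C_0\simeq \mathrm{Map}(J,C)\times_{\mathrm{Map}(J,D)}D_0\simeq C_0^2\times_{D_0^2}D_0= C_0\times_{D_0}C_0 .$$
The composite is the diagonal, so $C_0\to D_0$ is a monomorphism.

(b) Both classes are closed under retracts. For a map $q\colon Z\to B$, put $Z^\sharp=\widehat Z\times_{\widehat B}B$. Then $Z^\sharp\to B$ is fibrewise complete, and $Z\to Z^\sharp$ is fully faithful by cancellation.

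Let $U\subset Z_0^\sharp$ be the image of $Z_0$, and put $Z'=Z^\sharp\times_{c(Z^\sharp_0)}c(U)$. The map $Z'\to Z^\sharp$ is right orthogonal to every map that is surjective on objects, and in particular to $J\to *$. So $Z\to Z'\to B$ is a factorization of the required kind.

It remains to prove orthogonality. Let $q$ be fibrewise complete and let $i$ be in the left class. Right orthogonality classes satisfy cancellation, so $Z\to Z^\sharp$ is fibrewise complete. By (a), $Z\simeq Z'$. Hence $i$ is left orthogonal to $Z\to Z^\sharp$.

The completion $\widehat i$ is fully faithful and surjective on objects, so it is an equivalence by (a). Hence $i$ is left orthogonal to $\widehat Z\to\widehat B$, and so to its base change $Z^\sharp\to B$. Thus $i$ is left orthogonal to $q$. ∎

Both classes are stable under finite products and base change. They induce a columnwise factorization system on the bisimplicial spaces with Segal columns [HTT, Corollary 5.2.8.18].

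For a double Segal space $X$, column $m$ of the unit $X\to R^vX_{0,\bullet}$ has fibres $\prod_{i=1}^m X^h(a_{i-1},a_i)$. So the unit is columnwise fibrewise complete exactly when all $X^h(a,b)$ are complete.

We also use the following consequence of the Segal condition:

> $(*)$ The map $X_{m,\bullet}\to X_{0,\bullet}^{m+1}$ is the base change of the $m$-th power of $X_{1,\bullet}\to X_{0,\bullet}^2$ along $X_{0,\bullet}^{m+1}\to(X_{0,\bullet}^2)^m$.

Let $p$ be a map of double Segal spaces that is an equivalence on column $0$. Then (C1) says that $p_{1,\bullet}$ is surjective on objects, and (C2) says that $p_{1,\bullet}$ is fully faithful. By $(*)$, such a map $p$ is a cover if and only if it lies columnwise in the left class.

**Lemma 3.2.** *Every double Segal space $X$ admits a cover $X\to X''$ with $X''$ locally complete.*

*Proof.* Factor the unit columnwise as $X\to X'\to R^vX_{0,\bullet}$. Both maps are equivalences on column $0$. By $(*)$ and the stability of the two classes,
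$$X_{m,\bullet}\to X'_{1,\bullet}\times_{X_{0,\bullet}}\cdots\times_{X_{0,\bullet}}X'_{1,\bullet}\to X_{0,\bullet}^{m+1}$$
is also a left map followed by a right map. By uniqueness of factorizations, the horizontal Segal maps of $X'$ are equivalences. So $X'$ is a double Segal space, $X\to X'$ is a cover, and all $(X')^h(a,b)$ are complete.

The transposed construction gives a cover $X'\to X''$ that is an equivalence on row $0$, with all $(X'')^v(a,b)$ complete. The map $(X')^h(a,b)\to (X'')^h(a,b)$ is an equivalence on objects, and it is fully faithful by (C2). It is therefore an equivalence, and $X''$ is locally complete. ∎

**Lemma 3.3.** *A locally complete double Segal space $Z$ inverts every cover $p\colon X\to Y$ that is an equivalence on objects.*

*Proof.* Factor $p$ through $Y|_{Y_{\bullet,0},X_{0,\bullet}}$. The first factor is a cover that is an equivalence on column $0$. The second is a cover that is an equivalence on row $0$. By symmetry, we may assume that $p$ is an equivalence on column $0$.

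Then $p$ lies columnwise in the left class, so it is left orthogonal to $Z\to R^vZ_{0,\bullet}$. By adjunction, $R^vZ_{0,\bullet}$ inverts $p$. Hence so does $Z$. ∎

## 4. Completion on objects

Exponentials are taken in $\mathcal P$. The next lemma is the key step, and it needs no completeness assumption.

**Lemma 4.1.** *For every double Segal space $Z$, evaluation $Z^{E[n]}\to Z$ at any vertex $e$ of $E[n]$ is fully faithful.*

*Proof.* Let $K\subset\Delta^{m,k}$ be the constant bisimplicial set of vertices. We must show that $Z$ inverts
$$i\colon (\Delta^{m,k}\times\{e\})\cup(K\times E[n])\hookrightarrow\Delta^{m,k}\times E[n].$$

Let $\widehat Z$ be obtained by completing each column of $Z$, and put $W=\widehat Z_{\bullet,0}$. The simplicial space $W$ need not be Segal, but its Segal maps are monomorphisms. To see this, consider
$$s\colon \widehat Z_{j,\bullet}\to\widehat Z_{1,\bullet}\times_{\widehat Z_{0,\bullet}}\cdots\times_{\widehat Z_{0,\bullet}}\widehat Z_{1,\bullet}.$$
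By the Segal condition for $Z$, the composite of $s$ with $Z_{j,\bullet}\to\widehat Z_{j,\bullet}$ is a limit of fully faithful maps. By cancellation, $s$ is fully faithful. Its source and target are complete, so it is a monomorphism on objects by Lemma 3.1(a).

Since $Z\to\widehat Z$ is columnwise fully faithful, we have $Z\simeq\widehat Z\times_{R^hW}R^hZ_{\bullet,0}$. Hence, naturally in $T\in\mathcal P$,
$$\mathrm{Map}(T,Z)\simeq \mathrm{Map}(T,\widehat Z)\times_{\mathrm{Map}(T_{\bullet,0},W)}\mathrm{Map}(T_{\bullet,0},Z_{\bullet,0}).\tag{1}$$

Every column of $E[n]$ is of the form $J[r]$. By (T1), closure under pushouts and two-out-of-three, complete Segal spaces invert every column of $i$. Thus $\widehat Z$ inverts $i$.

Row $0$ of $E[n]$ is $J[n]$. The same argument in the Joyal model structure shows that $i_{\bullet,0}$ is a weak categorical equivalence. It is bijective on vertices, and its target is the nerve of a category. By Lemma 2.1, $Z_{\bullet,0}$ inverts $i_{\bullet,0}$, and $\mathrm{Map}(i_{\bullet,0},W)$ is a monomorphism.

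So $i$ induces equivalences on both factors of (1) and a monomorphism on the base. Composing with a monomorphism out of the base does not change a fibre product. Hence $Z$ inverts $i$. ∎

An *$E$-homotopy* between $f,g\colon X\to Y$ is a map $X\times E\to Y$ that restricts to $f$ and $g$ at the two vertices.

**Lemma 4.2.** *Let $Z$ be a double Segal space, and put $Z^+=\operatorname{colim}_{[n]\in\Delta^{op}}Z^{E[n]}$. Then $Z\to Z^+$ is fully faithful and surjective on objects, and $Z^+$ is a double Segal space that inverts $E\to *$. If $Z$ is locally complete, then so is $Z^+$.*

*Proof.* Put $G_n=Z^{E[n]}$. By Lemma 4.1 and cancellation, every simplicial operator of $G$ is fully faithful. That is, the transformation $G_\bullet\to c_2((G_\bullet)_{0,0})$ is cartesian. The functor $c_2$ preserves geometric realizations, because finite products do. By (T3), every $G_n\to Z^+$ is fully faithful. The map $Z=G_0\to Z^+$ is surjective on objects, because the $0$-simplices of a simplicial space surject onto its realization.

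A Segal map of $Z^+$ in bidegree $(m,k)$ lies over $c_2(Z^+_{0,0})_{m,k}$. Its base change along the surjection from $c_2(Z_{0,0})_{m,k}$ is the corresponding Segal map of $Z$. So $Z^+$ is a double Segal space. The map $Z\to Z^+$ induces equivalences on all $(-)^h(a,b)$ and $(-)^v(a,b)$, which gives the claim about local completeness.

It remains to show that $Z^+$ inverts $E\to *$. Full faithfulness gives
$$\mathrm{Map}(E,G_n)\simeq \mathrm{Map}(E,Z^+)\times_{(Z^+_{0,0})^2}(G_n)_{0,0}^2 .$$
Taking realizations, we get $|\mathrm{Map}(E,G_\bullet)|\simeq\mathrm{Map}(E,Z^+)$.

Put $\Phi(Y)=|\mathrm{Map}(E[\bullet],Y)|$. The map $Z^+_{0,0}\to\mathrm{Map}(E,Z^+)$ is now identified with $\Phi(\delta)$, where $\delta\colon Z\to Z^E$ is the constant map. The functor $\Phi$ preserves finite products, and $\Phi(E)=|J|$ is contractible. So $\Phi$ sends $E$-homotopic maps to homotopic maps.

Finally, $\mathrm{ev}_0\delta=\mathrm{id}$, and $c_2(\min)\colon E\times E\to E$ induces an $E$-homotopy between $\delta\,\mathrm{ev}_0$ and the identity of $Z^E$. Hence $\Phi(\delta)$ is an equivalence. ∎

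**Lemma 4.3.** *Let $Z$ be a double Segal space that inverts $E\to *$. Then $Z$ inverts every map $p\colon X\to Y$ in $\mathcal P$ that is fully faithful and surjective on objects.*

*Proof.* The map $Z\to Z^E$ is an equivalence on objects. It is fully faithful by Lemma 4.1 and cancellation, so it is an equivalence. Thus $Z$ inverts all projections $T\times E\to T$, and therefore all $E$-homotopy equivalences.

Write $Y$ as a colimit of representables and pull back $p$. By (T3), we may assume that $Y$ is representable. Then $Y_{0,0}$ is a set, so $p_{0,0}$ has a section. For every $T$ over $Y$, full faithfulness gives
$$\mathrm{Map}_{/Y}(T,X)\simeq\mathrm{Map}_{/Y_{0,0}}(T_{0,0},X_{0,0}).$$
Taking $T=Y$ gives a section $s$ of $p$. Taking $T=X\times E$, whose space of objects is $X_{0,0}\sqcup X_{0,0}$, gives an $E$-homotopy between $sp$ and $\mathrm{id}_X$. So $p$ is an $E$-homotopy equivalence. ∎

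**Proof of Theorem C.** A cover $X\to Y$ factors as
$$X\to Y\times_{c_2(Y_{0,0})}c_2(X_{0,0})\to Y.$$
Lemma 3.3 applies to the first map and Lemma 4.3 to the second. So univalent objects invert covers.

A fully faithful map of double Segal spaces that is surjective on objects is a cover. By Lemmas 3.2 and 4.2, the map $X\to LX:=(X'')^+$ is therefore a cover with univalent target. By the previous paragraph, it is a reflection into the univalent objects.

If $X$ inverts all covers, then both $X$ and $LX$ invert $X\to LX$. This map is then an equivalence, so $X$ is univalent.

Finally, $L$ sends covers to equivalences, and its unit consists of covers. So $L$ is the localization at the covers. ∎

Let $\mathcal C$ be the $\infty$-category of double Segal spaces with sets of squares. It contains $\mathrm{DblCat}$, and it is closed under limits in $\mathcal P$.

For a cover $X\to Y$, the map $\partial X\to\partial Y$ is surjective by (C0) and (C1). By (C2), $X\in\mathcal C$ if and only if $Y\in\mathcal C$. So Theorem C restricts to an equivalence
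$$L\colon\mathcal C[\mathrm{covers}^{-1}]\simeq\mathcal D.\tag{2}$$
Moreover, on $\mathcal C$ the functor $L$ agrees with the reflection $\mathcal P\to\mathcal D$.

## 5. Strictification

**Lemma 5.1.** *Every $X\in\mathcal C$ admits a cover $\mathbb A\to X$ with $\mathbb A$ a strict double category.*

*Proof.* Choose a set $O$ and a surjection $O\to X_{0,0}$. For $a,b\in O$, choose a set of edges $a\to b$ together with a surjection onto $X^h(a,b)_0$. This defines a one-dimensional simplicial set $G$ with vertex set $O$, and a map $G\to X_{\bullet,0}$.

Let $H$ be the nerve of the free category on $G$. The simplicial category $\mathfrak C[G]$ is this free category, so $G\to H$ is a weak categorical equivalence [HTT, Theorem 2.2.5.1]. By Lemma 2.1, the map from $G$ extends to $H\to X_{\bullet,0}$. Construct $V\to X_{0,\bullet}$ in the same way, with the same $O$.

Put $\mathbb A=X|_{H,V}$. The projection to $X$ is a cover. Row $0$ and column $0$ of $\mathbb A$ are discrete. So is $\mathbb A_{1,1}=X_{1,1}\times_{\partial X}\partial\mathbb A$, because $X$ has sets of squares. By the Segal conditions, $\mathbb A$ is levelwise discrete. ∎

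We extend this to diagrams by the usual Reedy induction.

**Lemma 5.2.** *Let $P$ be a finite poset and let $Y\colon P\to\mathcal C$. There are a diagram $B\colon P\to\mathrm{DblCat}$ and a map $B\to Y$ such that $B_p\to Y_p$ and $B_p\to B_q\times_{Y_q}Y_p$ are covers for all $p\le q$.*

*Proof.* We construct $B$ by descending induction. Suppose that it is defined on an upward closed subset, and let $p$ be maximal in the complement. For each upward closed $U\subset P_{>p}$, put
$$M_p(U)=Y_p\times_{\lim_UY}\lim\nolimits_UB\in\mathcal C,$$
and put $M_p=M_p(P_{>p})$. Extending $B\to Y$ to $p$ amounts to choosing an object $B_p$ with a map to $M_p$. By Lemma 5.1, we can choose a cover $B_p\to M_p$ with $B_p$ strict.

If $q$ is minimal in $U$, then $M_p(U)\to M_p(U\setminus\{q\})$ is a base change of the cover $B_q\to M_q$. So $B_p\to M_p(U)$ is a cover for every $U$. Now take $U=\emptyset$, and take $U=P_{\ge q}$ for $q>p$. The case $q=p$ is trivial. ∎

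**Theorem 5.3.** *The functor $L\colon\mathrm{DblCat}\to\mathcal D$ exhibits $\mathcal D$ as the $\infty$-categorical localization of $\mathrm{DblCat}$ at the canonical trivial fibrations. Equivalently, it is the localization at the gregarious weak equivalences.*

*Proof.* By (2) and (T4), it suffices to show that
$$\mathrm{Fun}([n],\mathrm{DblCat})^{\rm covers}\to\mathrm{Fun}([n],\mathcal C)^{\rm covers}$$
is a weak homotopy equivalence for each $n$. We use Quillen's Theorem A [HTT, §4.1.3].

Fix $Y\colon[n]\to\mathcal C$, and let $\mathcal R$ be the comma $\infty$-category over $Y$. It is a subcategory of $\mathrm{Fun}([n],\mathcal C)_{/Y}$. Its objects are the pointwise covers $A\to Y$ with $A$ strict, and its morphisms are the pointwise covers over $Y$. We show that $\mathcal R$ is weakly contractible.

By Lemma 5.2, $\mathcal R$ has an object $A'\to Y$. Every map from a sphere to $|\mathcal R|$ is represented by a simplicial map to $\mathcal R$ from an iterated barycentric subdivision of the boundary of a simplex. Such a subdivision is the nerve of a finite poset. So it suffices to show that every functor $p\mapsto A^p$ from a finite poset $P$ to $\mathcal R$ is null-homotopic.

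Put $Z^p=A^p\times_YA'$. The two projections and the transition maps $Z^p\to Z^q$ are pointwise covers. Apply Lemma 5.2 to $Z\colon P\times[n]\to\mathcal C$, obtaining $B\to Z$. For $p\le q$, the map $B^p\to B^q$ factors as
$$B^p\to B^q\times_{Z^q}Z^p\to B^q,$$
so it is a pointwise cover. Thus $p\mapsto B^p$ is a functor $P\to\mathcal R$, and
$$A^p\leftarrow B^p\to A'$$
is a zigzag of natural transformations in $\mathcal R$ ending at a constant functor. This proves the first statement.

All objects of $\mathrm{DblCat}_{\rm greg}$ are fibrant. By Brown's factorization lemma, each weak equivalence is a section of a trivial fibration followed by a trivial fibration. So the two localizations agree. ∎

In particular, the derived mapping spaces of $\mathrm{DblCat}_{\rm greg}$ are
$$\mathbb R\mathrm{Map}(\mathbb B,\mathbb A)\simeq\mathrm{Map}_{\mathcal P}(\mathbb B,L\mathbb A).\tag{3}$$

The next corollary identifies a nerve from the values of its left adjoint on representables.

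**Corollary 5.4.** *Let $\mathbf M$ be a model structure on $\mathrm{DblCat}$ with the canonical trivial fibrations. Let $\mathcal D_{\mathbf M}\subset\mathcal D$ consist of the objects equivalent to some $L\mathbb A$ with $\mathbb A$ fibrant in $\mathbf M$. Let $C\colon\mathbf P\rightleftarrows\mathbf M:N$ be a Quillen pair, and suppose that there are covers $C(\Delta^{m,k})\to\Delta^{m,k}$ natural in $([m],[k])$.*

*Then $N\mathbb A\simeq L\mathbb A$, naturally in fibrant $\mathbb A$. If $\mathcal D_{\mathbf M}$ consists of the objects of $\mathcal P$ that invert a set $S$ of maps, then $N$ is a right Quillen equivalence from $\mathbf M$ to the left Bousfield localization of $\mathbf P$ at $S$.*

*Proof.* The model structure $\mathbf M$ has the same cofibrations as $\mathrm{DblCat}_{\rm greg}$. By the factorization just used, it has at least the same weak equivalences. So Theorem 5.3 identifies its underlying $\infty$-category with $\mathcal D_{\mathbf M}$, which is reflective in $\mathcal D$ and hence in $\mathcal P$.

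The left derived functor $\mathcal P\to\mathcal D_{\mathbf M}$ of $C$ preserves colimits. By hypothesis, its restriction along the Yoneda embedding is equivalent to that of the reflection. So it is the reflection [HTT, Theorem 5.1.5.6]. Its right adjoint, the derived functor of $N$, is therefore the inclusion $\mathcal D_{\mathbf M}\subset\mathcal P$.

In the situation of the last statement, it follows that $C$ sends $S$ to weak equivalences. So the Quillen pair descends to the localization [Hir, §3.3]. Its derived right adjoint is then an equivalence. ∎

## 6. The symmetric nerve

For a category $H$, let $FH\to H$ be the counit from the free category on the underlying reflexive graph of $H$. For a double category $\mathbb B$, put
$$Q\mathbb B=\mathbb B|_{F\mathbb B_{\bullet,0},\,F\mathbb B_{0,\bullet}} .$$
Thus the morphisms of $Q\mathbb B$ are strings of non-identity morphisms of $\mathbb B$. Its squares with a given boundary are the squares of $\mathbb B$ with the composed boundary. The natural map $Q\mathbb B\to\mathbb B$ is a cover.

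**Definition.** Put $\mathbb Y^{m,k,n}=Q(\Delta^{m,k}\times E[n])$, and define
$$(\mathbb N^g\mathbb A)_{m,k,n}=\mathrm{DblCat}(\mathbb Y^{m,k,n},\mathbb A).$$
Let $\mathbb C^g$ be the left adjoint of $\mathbb N^g$.

The definition commutes with transposition. There are covers $\mathbb Y^{m,k,n}\to\Delta^{m,k}$, natural in all three indices.

We use two elementary facts about $\mathrm{DblCat}$.

* The functors taking the horizontal and vertical categories preserve colimits, since they have the right adjoints $R^h$ and $R^v$.
* A double functor is a cofibration if it freely adjoins objects and morphisms on both the horizontal and the vertical category. Indeed, to lift against a canonical trivial fibration, first lift the new objects and then the new generating morphisms. The squares then lift uniquely, and uniqueness makes the lift a double functor extending the given one.

**Lemma 6.1.** *The functor $\mathbb C^g\colon\mathbf P\to\mathrm{DblCat}_{\rm greg}$ is left Quillen.*

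*Proof.* The horizontal category of $\mathbb Y^{m,k,n}$ is, naturally in the indices, free on a product of three reflexive graphs. They are the graph of the poset $[m]$, the discrete graph on $[k]$ and the codiscrete graph on $[n]$.

Each of these three cosimplicial graphs has injective latching maps. Indeed, their cosimplicial sets of vertices and of edges are among
$$[r]\mapsto [r],\qquad [r]\mapsto\{(i,j):0\le i\le j\le r\},\qquad [r]\mapsto[r]^2 .$$
The colimit-preserving extensions of these functors send a simplicial set $K$ to $K_0$, $K_1$ and $K_1\sqcup_{K_0}K_1$ respectively, and they preserve monomorphisms.

The latching maps of the product are pushout-products of the three latching maps, so they are monomorphisms of reflexive graphs. The same argument applies vertically. By the two facts above, $\mathbb Y$ is Reedy cofibrant. Equivalently, $\mathbb C^g$ sends the generating cofibrations of $\mathbf P$ to cofibrations.

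All cosimplicial operators in the variable $n$ are weak equivalences, because they commute with the covers to $\Delta^{m,k}$. So $n\mapsto\mathbb Y^{\bullet,\bullet,n}$ is a cosimplicial resolution in the Reedy model category $\mathrm{DblCat}_{\rm greg}^{\Delta\times\Delta}$. Tensoring it with a horn inclusion gives a Reedy trivial cofibration [Hir, §16.4].

The relative latching maps of these Reedy trivial cofibrations are trivial cofibrations. They are exactly the images under $\mathbb C^g$ of the generating trivial cofibrations of $\mathbf P$. ∎

**Proof of Theorem B(1).** Apply Corollary 5.4 with $\mathbf M=\mathrm{DblCat}_{\rm greg}$, for which $\mathcal D_{\mathbf M}=\mathcal D$. This also gives $\mathbb N^g\mathbb A\simeq L\mathbb A$, naturally in all $\mathbb A$. ∎

**Proof of Theorem B(2).** All double categories are fibrant. So the right Quillen equivalence $\mathbb N^g$ preserves fibrations, and it preserves and reflects weak equivalences. We must show that it reflects fibrations.

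We first check that the counit $\epsilon\colon\mathbb C^g\mathbb N^g\mathbb A\to\mathbb A$ is a trivial fibration.

* It is bijective on objects, since $\mathrm{ob}\,\mathbb C^gT=T_{0,0,0}$.
* It is surjective on both kinds of morphisms, since $\mathbb Y^{1,0,0}=\Delta^{1,0}$ and $\mathbb Y^{0,1,0}=\Delta^{0,1}$.
* It is a weak equivalence by B(1), so $L\epsilon$ is an equivalence. The units of $L$ are covers, so $\epsilon$ satisfies (C2) by cancellation.

Let $j\colon\mathbb A\to\mathbb B$ be a generating trivial cofibration with $\mathbb A$ cofibrant. Choose a section $s$ of $\epsilon_{\mathbb A}$. By lifting, choose a section $t$ of $\epsilon_{\mathbb B}$ with $tj=(\mathbb C^g\mathbb N^gj)s$. This exhibits $j$ as a retract of $\mathbb C^g\mathbb N^gj$.

Since $\mathbb A$ is fibrant, $j$ has a retraction. So $\mathbb N^gj$ is a monomorphism, and hence a trivial cofibration. If $\mathbb N^gf$ is a fibration, then by adjunction $f$ has the right lifting property against $\mathbb C^g\mathbb N^gj$, and therefore against $j$. So $f$ is a fibration. ∎

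**Proof of Theorem B(3).** By (K2), the given model structure is the left Bousfield localization of $\mathrm{DblCat}_{\rm greg}$ at a set $S$. The counit identifies $\mathbb C^g\mathbb N^gS$ with $S$ up to weak equivalence. By [Hir, Theorem 3.3.20], the Quillen equivalence of B(1) remains one after localizing $\mathbf P_{\mathcal D}$ at $\mathbb N^gS$ and $\mathrm{DblCat}_{\rm greg}$ at $S$. ∎

## 7. The image of Moser's nerve

Write $\mathbb H$ and $\mathbb V$ for the horizontal and vertical embeddings of $2$-categories into double categories.

**Lemma 7.1.** *Moser's Quillen pair $\mathbb C\colon\mathbf P\rightleftarrows\mathrm{DblCat}_{\rm whi}:\mathbb N$ admits natural covers $\mathbb C(\Delta^{m,k})\to\Delta^{m,k}$. Hence $\mathbb N\mathbb A\simeq L\mathbb A$, naturally in weakly horizontally invariant $\mathbb A$.*

*Proof.* By definition, $\mathbb C(\Delta^{m,k})=\mathbb VO_2^\sim(k)\otimes O_2^\sim(m)$. Here $O_2^\sim(m)$ is the $2$-truncated oriental with its $2$-cells inverted. The tensor $\otimes$ classifies horizontal pseudo-natural transformations and modifications.

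The double category $\mathbb VO_2^\sim(k)$ has only identity horizontal morphisms. So horizontal pseudo-natural transformations between double functors out of it are strict, and
$$\mathbb C(\Delta^{m,k})\cong\mathbb VO_2^\sim(k)\times\mathbb HO_2^\sim(m).$$
For $i\le j$, the hom-category $O_2^\sim(m)(i,j)$ is a contractible groupoid, and for $i>j$ it is empty. So the natural maps $O_2^\sim(m)\to[m]$ give the required covers. The last statement follows from Corollary 5.4. ∎

**Lemma 7.2.** *A double category $\mathbb A$ is weakly horizontally invariant if and only if $L\mathbb A$ is horizontally complete.*

*Proof.* If $\mathbb A$ is weakly horizontally invariant, then $L\mathbb A\simeq\mathbb N\mathbb A$ is horizontally complete, because $\mathbb N$ is right Quillen into $\mathrm{DblCat}^h_\infty$.

Conversely, suppose that $L\mathbb A$ is horizontally complete. We work in $\mathrm{DblCat}_{\rm greg}$. Let $\mathbb E=\mathbb HE_{\rm adj}$ be the free horizontal adjoint equivalence $0\to1$. Its horizontal category is free on two arrows, and the hom-categories of $E_{\rm adj}$ are contractible groupoids. So there are covers $\mathbb E\times\Delta^{0,k}\to J\boxtimes\Delta^k$. By (3),
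$$\mathbb R\mathrm{Map}(\mathbb E\times\Delta^{0,k},\mathbb A)\simeq\mathrm{Map}(J,(L\mathbb A)_{\bullet,k}).$$
By completeness, $\mathbb R\mathrm{Map}(-,\mathbb A)$ sends $\{1\}\times\Delta^{0,k}\to\mathbb E\times\Delta^{0,k}$ to an equivalence.

Form the following pushout in $\mathrm{DblCat}$:
$$\mathbb W=(\{1\}\times\Delta^{0,1})\sqcup_{\{1\}\times\partial\Delta^{0,1}}(\mathbb E\times\partial\Delta^{0,1}).$$
It is a pushout of cofibrant objects along a cofibration, so it is a homotopy pushout. By the case $k=0$, the functor $\mathbb R\mathrm{Map}(-,\mathbb A)$ sends $\Delta^{0,1}\to\mathbb W$ to an equivalence. By the case $k=1$ and two-out-of-three, it also sends
$$j\colon\mathbb W\to\mathbb E\times\Delta^{0,1}$$
to an equivalence.

The map $j$ is an isomorphism on horizontal categories, and it freely adjoins one vertical morphism. So it is a cofibration between cofibrant objects. Every map $\mathbb W\to\mathbb A$ extends along $j$ up to homotopy. Since $\mathbb A$ is fibrant, it extends strictly, by the homotopy extension property.

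Now take a vertical morphism $v$ and horizontal equivalences into its two endpoints. Promote the equivalences to adjoint equivalences. These data define a map $\mathbb W\to\mathbb A$. An extension along $j$ supplies the required weakly horizontally invertible square. ∎

**Proof of Theorem B(4).** Combine Lemmas 7.1 and 7.2 with the natural equivalence $\mathbb N^g\mathbb A\simeq L\mathbb A$. ∎

**Proof of Theorem A.** By Theorem 5.3, every object of $\mathcal D$ is equivalent to some $L\mathbb A$. So for $\mathbf M=\mathrm{DblCat}_{\rm whi}$, Lemma 7.2 shows that $\mathcal D_{\mathbf M}$ consists exactly of the horizontally complete objects of $\mathcal D$.

Let $X$ be any horizontally complete double Segal space. It inverts $E\to *$ by (T1), because every row of $E$ is some $J[r]$. Each $X^v(a,b)$ is complete, being a fibre of a map of complete Segal spaces. Hence $X\in\mathcal D$ if and only if conditions 1 and 2 hold. By §2.2, this means that $X$ inverts $\sigma$ and $\tau^h$. Lemma 7.1 and Corollary 5.4 now give both the essential image and the Quillen equivalence.

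Finally, neither condition can be dropped.

* The constant bisimplicial space at $K=K(\mathbb Z,3)$ is horizontally complete and satisfies condition 2. It fails condition 1, because the fibres of $K\to K^{S^1}$ are $K(\mathbb Z,1)$.
* The bisimplicial set $\Sigma J$ is the double category with two objects, two parallel horizontal morphisms and an invertible globular square between them. Its rows are categories without non-identity isomorphisms, so it is horizontally complete. It satisfies condition 1. It fails condition 2, because $(\Sigma J)^h(0,1)=J$. ∎

**Example.** Theorem B covers a strictly larger homotopy theory than Theorem A. Let $X=J\boxtimes\Delta^0$ be the free horizontal isomorphism. Each $X^h(a,b)$ and $X^v(a,b)$ is empty or a point, and every double functor $E\to X$ is constant. So $X\in\mathcal D$, and $\mathbb N^gX\simeq X$ has a two-point space of objects. But $X$ is not horizontally complete, and in $\mathrm{DblCat}_{\rm whi}$ it is weakly equivalent to the terminal double category.
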